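\documentclass[a4paper,12pt]{article}

\usepackage[top=2.5cm,bottom=2.5cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{claim}[lem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\ev}{\mathbf e}
\newcommand{\vv}{\mathbf v}

\title{On the maximum $p$-intersection number of $n$-vertex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Goodman and P\'osa [\emph{Canad. J. Math.} \textbf{18} (1966),
106--112] proved that the largest intersection number of an $n$-vertex
graph is $\lfloor n^2/4\rfloor$. Chung and West raised the same problem
for the $p$-intersection number, where two vertices are adjacent when
their sets share at least $p$ elements. Their conjectured answer was
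refuted by Eaton in 1997. We solve the problem exactly for every $p\ge2$
and all sufficiently large $n$. The maximum is
\[
n+\max_{0\le b\le n}\left(\left\lceil\frac{b(b-1)}p\right\rceil-(2b-n)^2\right)
=\frac{n^2+(4p-3)n}{4p-1}+O(1),
\]
and the extremal graphs are precisely the complete bipartite graphs
$K_{n-b,b}$ for which $b$ attains the maximum in this formula.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, unless called multigraphs, simple.
A \emph{$p$-intersection representation} of a graph $G$ assigns a set to
each vertex so that two vertices are adjacent exactly when their sets
have at least $p$ common elements. The \emph{$p$-intersection number}
$\theta_p(G)$ is the least size of the union of the sets in such a
representation. In particular, $\theta_1(G)$ is the least number of
cliques covering the edges of $G$. Its maximum is classical.

\begin{thm}[Erd\H os, Goodman and P\'osa~\cite{EGP}]\label{thm:egp}
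Every $n$-vertex graph $G$ satisfies $\theta_1(G)\le\lfloor n^2/4\rfloor$,
and $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ attains this bound.
\end{thm}

Chung and West~\cite{ChungWest} sought the analogue of
Theorem~\ref{thm:egp} for $p\ge2$. They proved that
$\theta_p(K_{m,m})\ge(m^2+(2p-1)m)/p$, and they conjectured that the
balanced complete bipartite graph is again extremal
(see also \cite{Eaton,EGR}). Eaton, Gould and R\"odl~\cite{EGR} and
F\"uredi~\cite{Furedi} showed that $\theta_p(K_{m,m})=(1+o(1))m^2/p$,
so the conjectured maximum was $(1+o(1))n^2/(4p)$.
Eaton~\cite{Eaton} then disproved the conjecture by showing that many
unbalanced complete bipartite graphs have a larger $p$-intersection
number. For instance, she obtained
$\theta_2(K_{5m/6,7m/6})\ge(41/72-o(1))m^2$.
In the other direction, adding $p-1$ new elements to every set of a
$1$-intersection representation gives
$\theta_p(G)\le\lfloor n^2/4\rfloor+p-1$.
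We know of no published upper bound for all graphs with a smaller
leading term.

In this paper, we determine the maximum and all the extremal graphs, for
every $p\ge2$ and large $n$. For nonnegative integers $a$ and $b$, put
\[
\Phi(a,b)=a+b+\frac{b(b-1)}p-(b-a)^2,
\qquad
M_p(n)=\max_{a+b=n}\lceil\Phi(a,b)\rceil .
\]

\begin{thm}\label{thm:main}
Let $p\ge2$ be an integer and let $n$ be sufficiently large in terms of
$p$. Then every $n$-vertex graph $G$ satisfies $\theta_p(G)\le M_p(n)$.
Equality holds exactly when $G\cong K_{a,b}$ for some $a,b$ with $a+b=n$
and $\lceil\Phi(a,b)\rceil=M_p(n)$.
\end{thm}

\noindent\textbf{Remark 1.}
Put $b^*=(4pn-1)/(8p-2)$. Completing the square gives
\begin{equation}\label{eq:square}
\Phi(n-b,b)=\frac{n^2+(4p-3)n}{4p-1}+\frac1{4p(4p-1)}
-\frac{4p-1}p\,(b-b^*)^2 .
\end{equation}
Hence $M_p(n)=(n^2+(4p-3)n)/(4p-1)+O(1)$, and an extremal graph has
$b\in\{\lfloor b^*\rfloor,\lceil b^*\rceil\}$. The sizes of its parts are
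asymptotically in the ratio $(2p-1):2p$. For example, when $k$ is large,
the largest $2$-intersection number of a graph on $7k$ vertices is
$7k^2+5k$, and only $K_{3k,4k}$ attains it.

\medskip
\noindent\textbf{Remark 2.}
Some lower bound on $n$ is needed. If $2\le n\le p/2$, then
\eqref{eq:square} gives $M_p(n)<7p/12+1<p=\theta_p(K_n)$.

\medskip
We first solve a fractional version of the problem, read off stability
from an optimal dual solution, and then construct representations
exactly. This general plan has been used for clique decompositions by
Zhang~\cite{Zhang} and for clique packings by Liu and Zeng~\cite{LiuZeng}.
Almost perfect hypergraph matchings were applied to $\theta_p$ by
F\"uredi~\cite{Furedi}. The main new step is in
Section~\ref{sec:fractional}, where a matching of maximum dual weight
reduces the fractional problem for an arbitrary graph to a linear
program in five variables.

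\section{Notation and preliminary results}

We fix $p\ge2$ and write
\[
q=p-1,\qquad T=4p-1 .
\]
Asymptotic notation refers to $n\to\infty$, and implied constants may
depend on $p$. We write $x^+=\max\{x,0\}$, and $d(v,X)$ for the number of
neighbours of a vertex $v$ in a set $X$.

A \emph{$p$-cover} of $G$ is a family of subsets of $V(G)$, with
repetitions allowed, such that every edge lies in at least $p$ members
and every non-edge lies in at most $q$ members. Replacing each element of
a representation by the set of vertices that receive it shows that
$\theta_p(G)$ is the least size of a $p$-cover. A \emph{fractional
$p$-cover} gives each $S\subseteq V(G)$ a weight $x(S)\ge0$ so that the
\emph{load} $\sum_{S\supseteq e}x(S)$ of a pair $e$ is at least $p$ for
edges and at most $q$ for non-edges. Let $\theta_p^*(G)$ be the least
total weight of a fractional $p$-cover.

Let $y$ be a real function on the pairs of a vertex set. We write $y(S)$
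for the sum of $y$ over the pairs inside $S$. For disjoint $X$ and $Y$,
we write $y(X,Y)$ and $y^+(X,Y)$ for the sums of $y$ and of $y^+$ over
the pairs between $X$ and $Y$. Call $y$ \emph{admissible} if $y(S)\le1$
for every $S$, and put
\[
\val(y)=\sum_e\bigl(y^+(e)+q\,y(e)\bigr).
\]
Linear programming duality shows that $\theta_p^*(G)$ is the maximum of
$\val(y)$ over all admissible $y$ that are nonnegative on the edges and
nonpositive on the non-edges of $G$.

Given disjoint sets $A$ and $B$, a pair in $A\cup B$ is \emph{crossing}
if it meets both sets, and \emph{internal} otherwise. It is \emph{bad}
for a graph $G$ if it is a crossing non-edge or an internal edge.
The \emph{type} of $S\subseteq A\cup B$ is $(|S\cap A|,|S\cap B|)$.
Let $y_0$ equal $-2/q$ on pairs in $A$, $2/p$ on crossing pairs, and
$-2/p$ on pairs in $B$. If $S$ has type $(s,t)$, then
\begin{equation}\label{eq:cost}
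1-y_0(S)=\frac{(t-s)(t-s-1)}p+\frac{(s-q)(s-p)}{pq}\ge0 .
\end{equation}
We call this number the \emph{cost} of $S$. It vanishes exactly for the
four types
\begin{equation}\label{eq:tight}
(q,q),\qquad(q,p),\qquad(p,p),\qquad(p,p+1),
\end{equation}
which we call \emph{tight}. By \eqref{eq:cost}, $y_0$ is admissible, so
\begin{equation}\label{eq:lower}
\theta_p(K_{a,b})\ge\val(y_0)=2ab-a(a-1)-\frac qp\,b(b-1)=\Phi(a,b).
\end{equation}
We claim no novelty for \eqref{eq:lower}. For $a=b$ it is the bound of
Chung and West, and for $p=2$ and $a:b=5:7$ its leading term is the bound
of Eaton quoted above.

For a multigraph $F$ on $A\cup B$, let $\ev(F)=(e_A,e_{AB},e_B)$ list its
numbers of edges inside $A$, between $A$ and $B$, and inside $B$.
The total $y_0$-weight of its edges is
\begin{equation}\label{eq:weight}
y_0(F)=\frac{q(e_{AB}-e_B)-p\,e_A}{\binom p2}.
\end{equation}

Two known theorems are needed. The first is the fractional form of the
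theorem of Frankl and R\"odl~\cite{FranklRodl} and Pippenger.
A \emph{fractional matching} of a hypergraph gives nonnegative weights to
the hyperedges so that those containing any one vertex have total weight
at most $1$.

\begin{thm}[see Kahn~\cite{Kahn}]\label{thm:nibble}
For all $k\ge2$ and $\varepsilon>0$ there is $\gamma>0$ with the
following property. Let $t$ be a fractional matching of a $k$-uniform
hypergraph such that the hyperedges containing any two given vertices
have total weight at most $\gamma$. Then the hypergraph has a matching of
size at least $(1-\varepsilon)\sum_Et(E)$.
\end{thm}

The second is the case of graphs with two parts of
\cite[Theorem~3.2]{KeevashColoured}, which comes from~\cite{KeevashII}.
In a graph with two specified parts, the \emph{degree vector} of a vertex
lists its numbers of neighbours in the first and the second part.

\begin{thm}[Keevash~\cite{KeevashColoured}]\label{thm:designs}
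Let $H$ be a graph with a vertex partition $(P_1,P_2)$ such that all
three entries of $\ev(H)$ are positive, and let $d>0$. Then there are
$c>0$ and integers $s_0,n_0$ with the following property. Let $F$ be a
graph on $n\ge n_0$ vertices with a vertex partition $(V_1,V_2)$, where
$|V_1|,|V_2|\ge n/3$. Assume that its edge densities $d_{11},d_{22}$
inside the parts and $d_{12}=d_{21}$ between them exceed $d$, and that
\begin{enumerate}
\item[\rm(i)] for $j=1,2$, every set $X$ of at most $s_0$ vertices has
$(1\pm c)\,d_{1j}^{|X\cap V_1|}d_{2j}^{|X\cap V_2|}|V_j|$ common
neighbours in $V_j$;
\item[\rm(ii)] $\ev(F)$ is an integer multiple of $\ev(H)$;
\item[\rm(iii)] for $i=1,2$, the degree vector of each vertex of $V_i$ is
an integer combination of degree vectors of vertices of $P_i$.
\end{enumerate}
Then the edges of $F$ can be partitioned into copies of $H$ in which
$P_1$ is mapped into $V_1$ and $P_2$ into $V_2$.
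\end{thm}

\section{The fractional bound and stability}\label{sec:fractional}

We start with the linear program to which the fractional problem will be
reduced.

\begin{lem}\label{lem:lp}
Let $\omega,h,w,\kappa,\eta$ be real numbers with $\omega\ge h\ge0$ and
$w\ge0$. For nonnegative integers $r,j,\ell$, write $R=r+\ell/2$ and
$J=j+\ell$, and put
\[
f(r,j,\ell)=r\omega+\ell h+\frac\kappa2\Bigl(R^2-R+\frac\ell4\Bigr)
+\eta\Bigl(RJ-\frac\ell2\Bigr)-\frac w2\,(J^2-J+\ell).
\]
Suppose that $f(r,j,\ell)\le1$ for all $r,j,\ell$. If $m,\delta>0$ and
$2m+\delta=1$, then
\[
\Theta:=m^2\omega+m\delta h
+q\Bigl(\frac\kappa2m^2+\eta m\delta-\frac w2\delta^2\Bigr)\le\frac1T .
\]
If equality holds, then $\delta=1/T$, $\omega=h=2/p$, $\kappa=-2/(pq)$
and $\eta=0$.
\end{lem}

\begin{proof}
Since $f(r,0,0)=r\omega+\binom r2\kappa\le1$ for all $r$, we have
$\kappa\le0$. If $\kappa=0$, then $\omega=h=0$, and $f(r,1,0)=r\eta\le1$
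gives $\eta\le0$, so $\Theta\le0$. Hence assume that $\kappa<0$.

We will place nonnegative masses on finitely many triples $(r,j,\ell)$.
Write $\langle g\rangle$ for the sum of a function $g$ weighted by these
masses. Suppose that
\begin{gather}
\langle R^2-R+\ell/4\rangle\le qm^2,\label{eq:c1}\\
\langle RJ-\ell/2\rangle=qm\delta,\label{eq:c2}\\
\langle J^2-J+\ell\rangle\le q\delta^2,\label{eq:c3}\\
\langle r\rangle\ge m^2,\qquad
\langle r+\ell\rangle=m^2+m\delta.\label{eq:c4}
\end{gather}
As $r\omega+\ell h=r(\omega-h)+(r+\ell)h$, these conditions imply
\begin{equation}\label{eq:chain}
\Theta\le\langle f\rangle\le\langle1\rangle,
\end{equation}
and the first inequality is strict if \eqref{eq:c1} is strict. Note that
\begin{equation}\label{eq:identity}
R^2-R+\ell/4=r(r-1)+r\ell+\ell(\ell-1)/4 .
\end{equation}

\medskip\noindent\emph{Case 1: $q\delta\le m$.}
Put $\lambda=m-q\delta$ and $\pi=q\delta/(m+p\delta)$.
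Give mass $q\delta^2$ to $(q,0,1)$. Divide mass $\lambda\delta$ between
$(q,0,0)$ and $(q,1,0)$, and mass $\lambda(m+\delta)/p$ between $(p,0,0)$
and $(p,1,0)$, both in the ratio $(1-\pi):\pi$. Then
\begin{align*}
\langle R^2-R+\ell/4\rangle
&=q^3\delta^2+q(q-1)\lambda\delta+q\lambda(m+\delta)=qm^2,\\
\langle RJ-\ell/2\rangle&=q^2\delta^2+\pi\lambda(m+p\delta)=qm\delta,\\
\langle J^2-J+\ell\rangle&=\langle\ell\rangle=q\delta^2,\\
\langle r\rangle&=q^2\delta^2+\lambda(m+p\delta)=m^2+\lambda\delta .
\end{align*}
Thus \eqref{eq:c1}--\eqref{eq:c4} hold. The total mass is
\[
\langle1\rangle=\frac{(m+\delta)^2}p-\delta^2
=\frac1T-\frac{(T\delta-1)^2}{4pT},
\]
so $\Theta\le1/T$. Suppose that $\Theta=1/T$. Then $\delta=1/T$, so
$\lambda=p/T>0$ and all five masses are positive. Equality in
\eqref{eq:chain} forces $\omega=h$, because $\langle r\rangle>m^2$.
It also forces $f(q,0,0)=f(p,0,0)=f(q,1,0)=1$, which gives
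$\omega=2/p$, $\kappa=-2/(pq)$ and $\eta=0$.

In the remaining cases we show that $\Theta<1/T$.

\medskip\noindent\emph{Case 2: $q\delta>m$ and $p=2$.}
Give mass $m^2$ to $(1,0,1)$ and mass $m\delta-m^2$ to $(1,1,0)$.
Then \eqref{eq:c1}--\eqref{eq:c4} hold, and
$\langle1\rangle=m\delta\le1/8<1/T$.

\medskip
From now on $q\delta>m$ and $p\ge3$, so $T\ge11$. Put $z=(2p-1)\delta$.
Then
\[
z>1,\qquad \frac{T\delta}2=z+\frac\delta2\le\frac{11}{10}z .
\]
We will construct a random triple and take $\langle g\rangle=\E g/T$.
If $\upsilon$ is uniform on $[0,1)$, then the \emph{rounding}
$\lfloor x+\upsilon\rfloor$ of a real number $x$ has mean $x$ and
variance at most $1/4$.

\medskip\noindent\emph{Case 3: $Tm^2\ge1/2$.}
Define $\xi>0$ by $(1+\xi)^2=1+1/T$. Then $1/(3T)<\xi<1/(2T)$ and
$\delta>2/T>4\xi$. Set
\[
R_0=\frac{Tm(1+\xi)}2,\qquad \ell_0=Tm(\delta-\xi),\qquad
J_0=\frac{z-\xi}{1+\xi}.
\]
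We have
\[
0<\ell_0\le(1-\delta)\Bigl(z+\frac\delta2\Bigr)
\le\Bigl(1-\frac\delta2\Bigr)z\le(1-2\xi)z\le J_0,
\]
and
\begin{equation}\label{eq:means}
R_0-\frac{\ell_0}2=Tm(m+\xi),\quad
R_0+\frac{\ell_0}2=Tm(m+\delta),\quad
R_0J_0-\frac{\ell_0}2=Tqm\delta .
\end{equation}
Take $\upsilon,\upsilon'$ independent and uniform on $[0,1)$, and let
\[
\ell=\lfloor\ell_0+\upsilon\rfloor,\qquad
J=\lfloor J_0+\upsilon\rfloor,\qquad
r=\lfloor R_0-\ell/2+\upsilon'\rfloor .
\]
Then $j=J-\ell\ge0$, and $r\ge0$ because $R_0-\ell/2\ge Tm^2-1/2\ge0$.
Given $\upsilon$, the variable $R=r+\ell/2$ has mean $R_0$ and variance
at most $1/4$. In particular $\E RJ=R_0J_0$, so \eqref{eq:means} gives
\eqref{eq:c2} and \eqref{eq:c4}.

Since $R_0^2=Tpm^2$, we have
\[
\E(R^2-R+\ell/4)-Tqm^2\le Tm^2-R_0+\frac{1+\ell_0}4
=\frac{1-Tm(\delta+3\xi)}4 .
\]
Here $Tm(\delta+3\xi)>m(T+1-2Tm)$. The right side is concave in $m$ and
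exceeds $1$ at both ends of the interval $[2/T,\,1/2-1/T]$, which
contains $m$. Thus \eqref{eq:c1} holds strictly.

Finally, $T\xi/2=1/(4+2\xi)\ge1/4-\xi/8$, and hence
\[
Tq\delta^2-\ell_0=\frac{T\delta}2(z-1-\xi)+\frac{T\xi}2
\ge z(z-1)-\frac{11}{10}z\xi+\frac14-\frac\xi8 .
\]
On the other hand, $z-\xi\ge21z/22$ and $1+1/T\le12/11$, so
\[
\E(J^2-J)\le\frac{(z-\xi)(z-1)-2\xi(z-\xi)}{1+1/T}+\frac14
\le z(z-1)-\frac74z\xi+\frac14 .
\]
As $z>1$ and $7/4>11/10+1/8$, this proves \eqref{eq:c3}.

\medskip\noindent\emph{Case 4: $Tm^2<1/2$.}
Now $m<3/14$ and $\delta>4/7$. Let $r,\ell,J$ be independent roundings of
$r_0=Tm^2$, $\ell_0=Tm\delta$ and $z$, respectively. Since
\[
z-\ell_0=\delta\Bigl(\frac{T-1}2-Tm\Bigr)
\ge\frac47\Bigl(\frac{2T}7-\frac12\Bigr)>1,
\]
we always have $j=J-\ell\ge0$. Condition \eqref{eq:c4} is immediate, and
\eqref{eq:c2} follows from $\E R=Tm/2$. Also $\delta(z-1)>1$, so
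\[
Tq\delta^2-\ell_0=\Bigl(z+\frac\delta2\Bigr)(z-1)
\ge z(z-1)+\frac14\ge\E(J^2-J),
\]
which is \eqref{eq:c3}. We have $r\in\{0,1\}$ and
$Tqm^2=(r_0+\ell_0/2)^2-3r_0/4$. By \eqref{eq:identity}, strict
inequality in \eqref{eq:c1} is therefore equivalent to
\[
\ell_0^2-\E\,\ell(\ell-1)>3r_0-4r_0^2 .
\]
If $\ell_0\le1$, the left side equals $\ell_0^2=T\delta^2r_0>3r_0$.
If $\ell_0>1$, it equals $\ell_0-\operatorname{Var}\ell>3/4$, while the
right side is at most $9/16$. This completes the last case.
\end{proof}

\begin{lem}\label{lem:fractional}
Let $G$ be an $n$-vertex graph with $\theta_p^*(G)\ge n^2/T-o(n^2)$.
Then $\theta_p^*(G)=n^2/T+o(n^2)$, and $V(G)$ has a partition $(A,B)$
with $o(n^2)$ bad pairs and $|A|=(2p-1)n/T+o(n)$.
\end{lem}

\begin{proof}
The statement concerns a sequence of graphs. It is enough to find, inside
any subsequence, a further subsequence for which the conclusion holds.

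Let $y$ be an optimal dual solution for $G$. Let $\mathcal M$ be a set of
disjoint pairs of maximum total $y$-weight, all of whose pairs have
positive weight, and let $U$ be the set of vertices that it misses.
Then $y\le0$ on the pairs inside $U$. Since $y\le1$ on all pairs, we have
$\val(y)\le2p|\mathcal M|n$, and so $|\mathcal M|=\Omega(n)$.
Since $\val(y)\ge0$, we also have $\sum_e|y(e)|=O(n^2)$.

For disjoint pairs $K$ and $L$, let $\spl(K,L)$ be the maximum of
$y(X)+y(X')$ over all partitions of $K\cup L$ into two sets $X,X'$, one
of which may be empty.

\begin{claim}\label{clm:split}
Let $K\in\mathcal M$, and let $L$ be another member of $\mathcal M$ or a
pair inside $U$. Then $\spl(K,L)\ge y^+(K,L)+\min\{y(L),0\}$.
\end{claim}

\begin{proof}
Let $P$ be the set of pairs of positive weight between $K$ and $L$.
By the choice of $\mathcal M$, disjoint members of $P$ have total weight
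at most $y(K)+y^+(L)$. So if $P$ is a matching, the partition $(K,L)$
works. If $P$ consists of two intersecting pairs, let $X$ be their union.
If $|P|=4$, let $X=K\cup L$.

Otherwise we may write $K=\{u_1,u_2\}$, $L=\{u_3,u_4\}$ and
$P=\{u_1u_3,u_2u_3,u_2u_4\}$. If $y(u_2u_4)\le y(K)$, let
$X=\{u_1,u_2,u_3\}$. If not, then $0<y(u_1u_3)<y^+(L)=y(L)$, and we let
$X=\{u_2,u_3,u_4\}$.
\end{proof}

Let $K,K'$ be distinct uniformly random members of $\mathcal M$, and let
$v,v'$ be distinct uniformly random vertices of $U$. Define
\begin{gather*}
\mu_n=\E\,y(K),\qquad \omega_n=\tfrac12\E\spl(K,K'),\qquad
\kappa_n=\E\,y(K,K'),\\
h_n=\E\,y^+(v,K),\qquad \eta_n=\E\,y(v,K),\qquad w_n=-\E\,y(vv'),
\end{gather*}
where an average over an empty set is $0$. Then $\mu_n\le\omega_n\le1$
and $w_n\ge0$. Sorting the pairs according to $\mathcal M$ gives
\begin{equation}\label{eq:value}
\begin{aligned}
\val(y)={}&p|\mathcal M|\mu_n
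+\binom{|\mathcal M|}2\bigl(\E\,y^+(K,K')+q\kappa_n\bigr)\\
&+|\mathcal M||U|(h_n+q\eta_n)-q\binom{|U|}2w_n ,
\end{aligned}
\end{equation}
and $\E\,y^+(K,K')\le2\omega_n$ by Claim~\ref{clm:split}.

\begin{claim}\label{clm:sample}
Let $f_n$ be the function of Lemma~\ref{lem:lp} formed with
$\omega_n,h_n,w_n,\kappa_n,\eta_n$. If $2r+\ell\le|\mathcal M|$ and
$j+2\ell\le|U|$, then $f_n(r,j,\ell)\le1$.
\end{claim}

\begin{proof}
Choose uniformly at random the following disjoint \emph{blocks}:
$r$ unions of two members of $\mathcal M$, then $j$ single vertices of
$U$, and then $\ell$ unions of a member of $\mathcal M$ with a pair
inside $U$. Split each four-vertex block into two sets attaining $\spl$,
and keep one of the two by an independent fair coin. Let $S$ consist of
the sets kept and the $j$ single vertices.

By Claim~\ref{clm:split}, the pairs inside blocks contribute at least
$r\omega_n+\ell(h_n-w_n/2)$ to $\E\,y(S)$. Given the blocks, each vertex
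of a four-vertex block lies in $S$ with probability $1/2$, and different
blocks are independent. Thus the pairs between blocks contribute exactly
\[
\binom r2\kappa_n+rj\eta_n-\binom j2w_n
+r\ell\Bigl(\frac{\kappa_n}2+\eta_n\Bigr)
+j\ell\Bigl(\frac{\eta_n}2-w_n\Bigr)
+\binom\ell2\Bigl(\frac{\kappa_n}4+\eta_n-w_n\Bigr).
\]
The two expressions add up to $f_n(r,j,\ell)$, and $y(S)\le1$.
\end{proof}

Pass to a subsequence along which $|\mathcal M|/n\to m>0$ and
$|U|/n\to\delta$, so that $2m+\delta=1$. If $\delta=0$, the pairs meeting
$U$ contribute at most $o(n^2)$ to $\val(y)$. Then \eqref{eq:value} gives
\[
\frac{\val(y)}{n^2}\le\frac{\omega_n}4+\frac{q\kappa_n}8+o(1)
=\frac{f_n(p,0,0)}{4p}+o(1)\le\frac1{4p}+o(1),
\]
contrary to the hypothesis. Hence $\delta>0$. All six averages are now
bounded, and we may assume that they converge to
$\mu,\omega,\kappa,h,\eta,w$. Writing $K=\{u,\bar u\}$ in either order,
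the choice of $\mathcal M$ gives
\begin{equation}\label{eq:exchange}
y^+(uv)+y^+(\bar uv')\le y(K).
\end{equation}
Taking expectations, we get $h\le\mu\le\omega$. So Lemma~\ref{lem:lp}
applies, and \eqref{eq:value} gives
$\val(y)/n^2\le\Theta+o(1)\le1/T+o(1)$. This proves the first assertion.
It also shows that $\Theta=1/T$, and hence
\begin{equation}\label{eq:limits}
m=\frac{2p-1}T,\quad h=\mu=\omega=\frac2p,\quad
\kappa=-\frac\omega q,\quad\eta=0,\quad\E\,y^+(K,K')\to2\omega .
\end{equation}

It remains to determine the signs of $y$. For a vertex $x\notin U$, let
$\varphi(x)$ be the average of $y^+(xv)$ over $v\in U$. Name the vertices
of each member $\{u,\bar u\}$ of $\mathcal M$ so that
$\varphi(u)\ge\varphi(\bar u)$. Let $A$ be the set of the vertices $u$,
and let $B=V(G)\setminus A$. By \eqref{eq:limits}, $A$ has the required
size.

Choose distinct members $K=\{u,\bar u\}$, $K'=\{u',\bar u'\}$,
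$K_1,\ldots,K_q$ of $\mathcal M$ and distinct $v,v'\in U$ uniformly at
random. Up to $o(1)$ in total variation, these choices are independent.
For random variables $X,Y$, write $X\lesssim Y$ if $(X-Y)^+\to0$ in
probability, and $X\approx Y$ if $X-Y\to0$ in probability. We use two
facts.
\begin{enumerate}
\item[(F1)] If $X$ is bounded above by a constant, $X\lesssim0$ and
$\E X\to0$, then $X\approx0$. Indeed, $\E|X|=2\E X^+-\E X\to0$.
\item[(F2)] Let $Z$ be $K$ or $v$, and let $g$ be a real function, which
may depend on $n$. If $\sum_{i=1}^qg(Z,K_i)\approx0$, then
$g(Z,K')\approx0$. Indeed, if $g(Z,K')>\varepsilon$ with probability at
least $\varepsilon$, then by Jensen's inequality all $q$ terms exceed
$\varepsilon$ with probability at least $\varepsilon^q-o(1)$. The same
argument applies to $-g$.
\end{enumerate}

Put $S=K_1\cup\dots\cup K_q$. By \eqref{eq:limits}, each of $y(S)$,
$y(S\cup K)$ and $y(S\cup\{v\})$ has mean $1-o(1)$. Admissibility and
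(F1) give
\begin{equation}\label{eq:tight-sets}
y(S)\approx1,\qquad y(K)+y(K,S)\approx0,\qquad y(v,S)\approx0 .
\end{equation}
By (F2), $y(v,K)\approx0$ and $y(K,K')\approx-y(K)/q$. By symmetry, the
latter gives $y(K)\approx y(K')$. These two variables are bounded and
asymptotically independent, so $y(K)\approx\omega$.

Since $h=\mu$, the difference between the two sides of
\eqref{eq:exchange} tends to $0$ in $L^1$. Averaging it over $v'$, over
$v$, and over both shows that
\[
y^+(uv)\approx\varphi(u),\qquad y^+(\bar uv)\approx\varphi(\bar u),\qquad
\varphi(u)+\varphi(\bar u)\approx\omega .
\]
As $y(uv)+y(\bar uv)\approx0$, we have
$\min\{y^+(uv),y^+(\bar uv)\}\approx0$. Thus $\varphi(\bar u)\approx0$,
and
\begin{equation}\label{eq:signs1}
y(uv)\approx\omega,\qquad y(\bar uv)\approx-\omega .
\end{equation}
Admissibility for $S\cup\{u,v\}$ and $S\cup\{\bar u\}$ now gives
$y(u,S)\lesssim-\omega$ and $y(\bar u,S)\lesssim0$. By
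\eqref{eq:tight-sets} we have $y(u,S)+y(\bar u,S)\approx-\omega$, so
$y(u,S)\approx-\omega$ and $y(\bar u,S)\approx0$. Admissibility for
$S\cup\{u,v,v'\}$ then gives
\begin{equation}\label{eq:signs2}
y(vv')\lesssim-\omega .
\end{equation}

By (F2), $y(u,K')\approx-\omega/q$ and $y(\bar u,K')\approx0$, and the
same holds with $K$ and $K'$ interchanged. With $Y=-y(\bar u\bar u')$,
this means that
\begin{equation}\label{eq:signs3}
y(u\bar u')\approx y(\bar uu')\approx Y,\qquad
y(uu')\approx-\omega/q-Y .
\end{equation}
The weight of $\mathcal M$ cannot be increased by replacing $K,K'$ with
$uv,u'v',\bar u\bar u'$, or with $u\bar u',\bar uu'$. Therefore
$0\lesssim Y\lesssim\omega$, and so $y^+(K,K')\approx2Y\lesssim2\omega$.
Now \eqref{eq:limits} and (F1) give $Y\approx\omega$.

Together with \eqref{eq:signs1}--\eqref{eq:signs3}, this shows that,
with $o(n^2)$ exceptions, $y$ is positive on crossing pairs and negative
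on internal pairs. Pairs of positive weight are edges of $G$, and pairs
of negative weight are non-edges. So only $o(n^2)$ pairs are bad.
\end{proof}

We next pass from fractional covers to covers.

\begin{lem}\label{lem:rounding}
Fix $k\ge3$. Let $G$ be an $n$-vertex graph, and let $W$ be a uniformly
random $k$-subset of $V(G)$. Then
\[
\theta_p(G)\le\binom n2\binom k2^{-1}\E\,\theta_p^*(G[W])+o(n^2).
\]
\end{lem}

\begin{proof}
Add up optimal fractional $p$-covers of all the graphs $G[W]$ and divide
by $\binom{n-2}{k-2}$. The result is a fractional $p$-cover $x$ of $G$
that uses sets of size at most $k$ and has total weight
$L=\binom n2\binom k2^{-1}\E\,\theta_p^*(G[W])$. Since
$\theta_p^*(G[W])\le p\binom k2$, the sets containing three given
vertices have total weight $O(1/n)$. If $L\le n$, then $G$ has $O(n)$
edges and we take each edge $p$ times. So assume that $L>n$.

Form a hypergraph whose vertices are $p$ \emph{slots} for each edge of
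$G$, $q$ slots for each non-edge, and $\lceil L\rceil$ \emph{labels}.
For each set $S$, distribute the weight $x(S)$ according to the law of
the following random hyperedge, in which all choices are independent and
uniform. Take one label, and one slot of each non-edge in $S$. For each
edge $e$ in $S$, of load $\lambda_e\ge p$, take one slot of $e$ with
probability $p/\lambda_e$.

Every slot of an edge receives weight exactly $1$, and every other vertex
receives weight at most $1$. Add one-vertex hyperedges to bring the
latter weights up to $1$, and call the resulting fractional matching $t$.
No hyperedge contains two labels, or two slots of one pair. Two different
pairs span at least three vertices of $G$, and $L>n$. Hence the
hyperedges through any two vertices have total weight $O(1/n)$.

To make the hypergraph uniform, put $k'=\binom k2+1$ and add
$n+\lceil\sum_Et(E)(k'-|E|)\rceil$ new vertices. Spread the weight of each
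hyperedge $E$ evenly over its extensions by $k'-|E|$ new vertices.
We still have a fractional matching with pair weights $O(1/n)$, and the
number of vertices is at most $k'\sum_Et(E)+n+1=O(n^2)$. So
Theorem~\ref{thm:nibble} gives a matching that misses $o(n^2)$ vertices.

For each hyperedge of this matching that contains a label, take a set $S$
from which it arose. This gives at most $\lceil L\rceil$ sets, and each
non-edge lies in at most $q$ of them. For each missed slot of an edge
$e$, add $e$ itself. We obtain a $p$-cover of size at most $L+o(n^2)$.
\end{proof}

\begin{lem}\label{lem:stability}
Let $G$ be an $n$-vertex graph with $\theta_p(G)\ge n^2/T-o(n^2)$.
Let $(A,B)$ be a partition of $V(G)$ with the fewest bad pairs, where
$|A|\le|B|$. Then there are $o(n^2)$ bad pairs, and
$|A|=(2p-1)n/T+o(n)$.
\end{lem}

\begin{proof}
For a graph $F$, let $\tau(F)$ be the proportion of triples that span an
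odd number of edges, let $d(F)$ be the edge density, and put
\[
\psi(F)=\tau(F)+\bigl|d(F)-4p(2p-1)/T^2\bigr|\le2 .
\]
Complete bipartite graphs have $\tau=0$. Fix $\varepsilon>0$. By
Lemma~\ref{lem:fractional}, there is $\rho>0$ such that, for all large
$k$, every $k$-vertex graph $F$ with
$\theta_p^*(F)\ge(2/T-\rho)\binom k2$ has $\psi(F)\le\varepsilon$.
By the same lemma, we can fix such a $k$ so that, in addition, every
$k$-vertex graph $F$ has $\theta_p^*(F)\le(2/T+\varepsilon\rho)\binom k2$.

For large $n$, Lemma~\ref{lem:rounding} gives
$\E\,\theta_p^*(G[W])\ge(2/T-\varepsilon\rho)\binom k2$. By Markov's
inequality, $\theta_p^*(G[W])<(2/T-\rho)\binom k2$ with probability at
most $2\varepsilon$. Hence $\psi(G)\le\E\,\psi(G[W])\le5\varepsilon$.
As $\varepsilon$ was arbitrary, $\psi(G)=o(1)$.

Choose a vertex $v$ that lies in $o(n^2)$ odd triples, and partition
$V(G)$ into the neighbourhood of $v$ and its complement. A pair is bad
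for this partition exactly when it forms an odd triple with $v$.
So $(A,B)$ also has $o(n^2)$ bad pairs. Therefore
$|A||B|=e(G)+o(n^2)=2p(2p-1)n^2/T^2+o(n^2)$, which determines $|A|$.
\end{proof}

\section{The two decomposition lemmas}

A \emph{clique decomposition} of a multigraph is a family of vertex sets
in which each pair is contained as many times as its multiplicity.
The \emph{standard} multiplicity of a pair in $A\cup B$ is $p$ if the
pair is crossing and $q$ if it is internal.

\begin{lem}\label{lem:decomposition}
There is $\gamma>0$ such that the following holds for all large $n$.
Let $A,B$ be disjoint sets with $|A|+|B|=n$ and
$\bigl||A|-(2p-1)n/T\bigr|\le\gamma n$. Let $\Gamma$ be a multigraph on
$A\cup B$ with multiplicities at most $2p$, in which each vertex lies in
at most $\gamma n$ pairs of nonstandard multiplicity. Then $\Gamma$ has a
clique decomposition with exactly $\lceil y_0(\Gamma)\rceil$ members.
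\end{lem}

\begin{proof}
It suffices to treat a sequence of multigraphs with $n\to\infty$ and
$\gamma\to0$. Let $\vv_1,\ldots,\vv_4$ be the vectors $\ev$ of cliques of
the four types in \eqref{eq:tight}, in that order. Let $H$ be the
vertex-disjoint union of $p$, $2p-1$, $3p+1$ and $2p-2$ cliques of these
respective types, with its natural partition into two parts. A direct
calculation gives
\begin{equation}\label{eq:H}
\ev(H)=\bigl(q(2p-1)^2,\ 4p^2(2p-1),\ q(2p)^2\bigr).
\end{equation}
The first part of $H$ has vertices with degree vectors $(q-1,q)$,
$(q-1,p)$ and $(q,p)$. The second has vertices with degree vectors
$(q,q-1)$, $(q,q)$ and $(p,q)$. Each of these two lists generates
$\mathbb Z^2$, so condition (iii) of Theorem~\ref{thm:designs} always
holds for $H$.

Take $s_0$ from Theorem~\ref{thm:designs} with $d=1/5$, increased if
necessary so that $s_0\ge2p+2$. Call a graph on $A\cup B$ \emph{typical}
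if, for each $P\in\{A,B\}$, every set $X$ of at most $s_0$ vertices has
\[
\Bigl(\frac q{2p}\Bigr)^{|X\cap P|}
\Bigl(\frac12\Bigr)^{|X\setminus P|}|P|+o(n)
\]
common neighbours in $P$. This property survives the change of $o(n)$
edges at each vertex. In a typical graph, we can choose a clique of any
type with at most $2p+2$ vertices, one vertex at a time, while avoiding
any given $o(n)$ vertices.

\begin{claim}\label{clm:typical}
Every typical graph $F$ has a clique decomposition with exactly
$\lceil y_0(F)\rceil$ members.
\end{claim}

\begin{proof}
By \eqref{eq:weight}, $\lceil y_0(F)\rceil-y_0(F)=k/\binom p2$ for an
integer $0\le k<\binom p2$. Remove the edges of $k$ disjoint cliques of
type $(p+1,p+1)$. By \eqref{eq:cost}, each has cost $1/\binom p2$, so the
remaining graph $F'$ has $y_0(F')=\lceil y_0(F)\rceil-k$. Tight cliques
have weight $1$. It is therefore enough to decompose $F'$ into tight
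cliques.

We have
\[
\vv_3-\vv_2=(q,p,0),\qquad \vv_4-\vv_3-\vv_2+\vv_1=(0,1,1).
\]
Since $p$ and $q$ are coprime, these two vectors generate all integer
vectors on which the linear form \eqref{eq:weight} vanishes. The form
equals $1$ on $\vv_1$. Hence every integer vector $\mathbf u$ on which
the form is an integer is an integer combination of
$\vv_1,\ldots,\vv_4$ with coefficients $O(\|\mathbf u\|)$.

Put $g_0=\lfloor n^2/(4pT^2)\rfloor$. By typicality and \eqref{eq:H}, the
vector $\mathbf u=\ev(F')-g_0\,\ev(H)$ has entries $o(n^2)$, and the form
\eqref{eq:weight} is an integer on it. Since all four tight types occur
in $H$, decreasing $g_0$ by $o(n^2)$ makes all four coefficients
nonnegative. Thus
\[
\ev(F')=g\,\ev(H)+\sum_{i=1}^4z_i\vv_i
\]
with integers $g>0$ and $0\le z_i=o(n^2)$.

Choose $\varepsilon=o(1)$ with $\sum_iz_i\le\varepsilon^2n^2$ and
$\varepsilon n\ge1$. For each $i$, remove the edges of $z_i$ cliques of
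the $i$th type, one clique at a time, always avoiding the vertices that
have already been used at least $\varepsilon n$ times. At most
$(2p+1)\varepsilon n$ vertices have to be avoided, and each vertex loses
$O(\varepsilon n)$ edges. So the graph stays typical, and every step is
possible. The final graph $F''$ has $\ev(F'')=g\,\ev(H)$. By
Theorem~\ref{thm:designs}, it decomposes into copies of $H$ that respect
the parts, and hence into tight cliques.
\end{proof}

Split $\Gamma$ into simple graphs $F_1,\ldots,F_{2p}$ by placing each
pair of multiplicity $\lambda$ in $\lambda$ of them, chosen uniformly and
independently for different pairs. By Chernoff's inequality, we can fix
an outcome in which all $F_i$ are typical and, for each $i<2p$, the set
$E(F_i)\setminus E(F_{2p})$ contains $\Omega(n^2)$ crossing edges and
$\Omega(n^2)$ edges inside $A$. By \eqref{eq:weight}, moving one edge of
each of these two kinds from $F_i$ to $F_{2p}$ increases $y_0(F_i)$ by
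$1/\binom p2$. After $O(1)$ such moves, $y_0(F_i)$ is an integer for
every $i<2p$, and all the graphs are still simple and typical. Then
$\sum_i\lceil y_0(F_i)\rceil=\lceil y_0(\Gamma)\rceil$, and
Claim~\ref{clm:typical} finishes the proof.
\end{proof}

The second lemma deals with a vertex $x\notin A\cup B$ whose
neighbourhood resembles neither $A$ nor $B$. Put
\[
\beta(x)=\min\bigl\{d(x,A)+|B|-d(x,B),\ |A|-d(x,A)+d(x,B)\bigr\}.
\]
The two terms count the bad pairs created by adding $x$ to $A$ and to
$B$, respectively.

\begin{lem}\label{lem:vertex}
Let $A,B$ be disjoint sets of vertices of a graph, with
$|A|=(2p-1)n/T+o(n)$ and $|B|=2pn/T+o(n)$, and let $x$ be a vertex
outside $A\cup B$. Let $D$ be a graph on $A\cup B$ with maximum degree
$o(n)$. Then there is a family $\mathcal S_x$ of subsets of $A\cup B$,
each of size at most $2p$, such that
\begin{enumerate}
\item[\rm(i)] a vertex of $A\cup B$ lies in exactly $p$ members if it is
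adjacent to $x$, and in exactly $q$ members otherwise;
\item[\rm(ii)] no pair lies in two members, and no member contains an
edge of $D$;
\item[\rm(iii)] the total cost of the members is at most
$\bigl(2n/T-2\beta(x)/p\bigr)^++o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=|A|$ and $b=|B|$, and call the number prescribed in (i) the
\emph{demand} of a vertex. The total demands of $A$ and $B$ are
$\sigma=qa+d(x,A)$ and $\sigma'=qb+d(x,B)$. Consider the types
\[
(p,q),\qquad(q,q),\qquad(q,p),\qquad(q-1,p),
\]
which are listed by increasing slope. By \eqref{eq:cost}, their costs are
$2/p$, $0$, $0$ and $2/q$. For large $n$ we have $a\le b$ and
$(q-1)b\le qa$, and therefore $q\sigma\le p\sigma'$ and
$(q-1)\sigma'\le p\sigma$. So $(\sigma,\sigma')$ is a combination of two
consecutive types in the list, with real coefficients $z_1,z_2\ge0$.

The same combination of their costs is $0$ for the middle two types.
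For the first two and the last two it is, respectively,
\[
\frac2p(\sigma-\sigma')\le\frac2p(pa-qb)-\frac2p\beta(x)
\qquad\text{and}\qquad
\frac2p\sigma'-\frac2q\sigma\le2(b-a)-\frac2p\beta(x).
\]
Both right sides equal $2n/T-2\beta(x)/p+o(n)$.

Choose $\zeta=o(1)$ with $\Delta(D)+1=o(\zeta n)$. We select
$\lfloor(1-\zeta)z_1\rfloor$ and $\lfloor(1-\zeta)z_2\rfloor$ sets of the
two types, one at a time, keeping (ii) and using only vertices whose
demand is not yet met. At every step, there are at least $\zeta\sigma/p$
such vertices in $A$ and at least $\zeta\sigma'/p$ in $B$. Each vertex
placed in the current set excludes at most $\Delta(D)+2p^2$ others
through (ii). Hence the set can be chosen vertex by vertex.

At the end, the unmet demand totals $\zeta(\sigma+\sigma')+O(1)=o(n)$.
We meet it with one-element sets, each of cost $1$. This gives (i)--(iii).
\end{proof}

\section{Proof of the main theorem}

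\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an $n$-vertex graph with $\theta_p(G)\ge M_p(n)$, and let
$n\to\infty$. Choose a partition $(A_0,B_0)$ of $V(G)$ with the fewest
bad pairs, where $|A_0|\le|B_0|$. By \eqref{eq:square} and
Lemma~\ref{lem:stability}, there are $o(n^2)$ bad pairs, and
$|A_0|=(2p-1)n/T+o(n)$. Moving a vertex to the other part interchanges
the bad pairs at that vertex with the remaining pairs at it. So every
vertex lies in at most $n/2$ bad pairs.

Fix $\gamma\le1/T$ for which Lemma~\ref{lem:decomposition} holds, and let
$X$ be the set of vertices in more than $\gamma n/2$ bad pairs. Then
$|X|=o(n)$. Put $A=A_0\setminus X$, $B=B_0\setminus X$, $a=|A|$ and
$b=|B|$. For $x\in X$, the two terms defining $\beta(x)$ add up to $a+b$,
and one of them is within $|X|$ of the number of bad pairs at $x$. Hence
$\beta(x)\ge\gamma n/2-o(n)$.

Apply Lemma~\ref{lem:vertex} to the vertices of $X$ in turn, with $D$
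consisting of the pairs contained in the sets chosen so far. This is
permitted because $\Delta(D)\le2p^2|X|=o(n)$ throughout. We obtain
families $\mathcal S_x$, $x\in X$, which together contain each pair at
most once. Uniformly in $x$, they satisfy
\begin{equation}\label{eq:vertex-cost}
\sum_{S\in\mathcal S_x}\bigl(1-y_0(S)\bigr)
\le\frac{2n}T-\frac{\gamma n}p+o(n).
\end{equation}

Let $k$ be the number of bad pairs inside $A\cup B$. Define a multigraph
$\Gamma_0$ on $A\cup B$ by giving multiplicity $1$ to the crossing
non-edges of $G$, multiplicity $2p$ to its internal edges, and the
standard multiplicity to all other pairs. If all multiplicities were
standard, the $y_0$-weight would be $\Phi(a,b)$. A crossing non-edge
lowers it by $2q/p\ge1$, and an internal edge lowers it by at least
$2(p+1)/p$. Thus
\begin{equation}\label{eq:gamma0}
y_0(\Gamma_0)\le\Phi(a,b)-k .
\end{equation}

Obtain $\Gamma$ from $\Gamma_0$ by deleting one copy of each pair that
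lies in a member of some $\mathcal S_x$. Each vertex lies in at most
$\gamma n/2+o(n)\le\gamma(a+b)$ pairs of nonstandard multiplicity in
$\Gamma$. So Lemma~\ref{lem:decomposition} gives a clique decomposition
of $\Gamma$ with $\lceil y_0(\Gamma)\rceil$ members. Add to it the sets
$S\cup\{x\}$ for $x\in X$ and $S\in\mathcal S_x$, and $p$ copies of each
edge of $G[X]$.

In the resulting family, a pair inside $A\cup B$ is contained as many
times as its multiplicity in $\Gamma_0$, which is at least $p$ for edges
and at most $q$ for non-edges. Pairs between $X$ and $A\cup B$ are
covered correctly by Lemma~\ref{lem:vertex}(i), and pairs inside $X$ by
construction. So the family is a $p$-cover of $G$, and
\[
\theta_p(G)\le\Bigl\lceil y_0(\Gamma_0)
+\sum_{x\in X}\sum_{S\in\mathcal S_x}\bigl(1-y_0(S)\bigr)
+p\,e(G[X])\Bigr\rceil .
\]
Here $p\,e(G[X])\le|X|\cdot o(n)$, while
\[
\Phi(a+|X|,b)-\Phi(a,b)=|X|\bigl(1+2(b-a)-|X|\bigr)
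=|X|\Bigl(\frac{2n}T+o(n)\Bigr).
\]
By \eqref{eq:vertex-cost} and \eqref{eq:gamma0}, for large $n$ we obtain
\[
M_p(n)\le\theta_p(G)\le\lceil\Phi(a+|X|,b)\rceil-k-|X|\le M_p(n)-k-|X| .
\]
Therefore $k=0$ and $X=\varnothing$. That is, $G\cong K_{a,b}$ and
$\theta_p(G)=\lceil\Phi(a,b)\rceil=M_p(n)$. This proves the upper bound,
and it shows that every graph attaining it has the stated form.

Conversely, if $a+b=n$ and $\lceil\Phi(a,b)\rceil=M_p(n)$, then
\eqref{eq:lower} gives $\theta_p(K_{a,b})\ge M_p(n)$, so $K_{a,b}$
attains the bound.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:egp} and~\ref{thm:main} together give the largest
$p$-intersection number of an $n$-vertex graph for every fixed $p$ and
all large $n$. The asymptotic value $n^2/(4p-1)$ for $p\ge2$ already
follows from \eqref{eq:lower} and Lemmas~\ref{lem:fractional}
and~\ref{lem:rounding}. Theorem~\ref{thm:designs} is used only for the
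exact value and the extremal graphs.

Remark~2 shows that the least $n$ from which Theorem~\ref{thm:main} holds
grows at least linearly in $p$. Our argument passes to limits and gives
no explicit upper bound for it. It would be of interest to find its order
of growth, and to determine the maximum of $\theta_p(G)$ when $p$ is
allowed to grow with $n$.

\end{document}
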